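\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.74,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
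\newcommand{\cY}{\mathcal Y}
\newcommand{\sR}{\mathscr R}
\newcommand{\sU}{\mathscr U}
\newcommand{\sfS}{\mathsf S}
\newcommand{\ST}{\overline{\mathrm{ST}}}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Slices and good moduli spaces for analytic stacks]{Slices and good moduli spaces for non-archimedean analytic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an \'etale slice theorem for non-archimedean analytic stacks with affine diagonal in characteristic zero.
It holds at every Berkovich point with reductive stabilizer, and in every residue characteristic.
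We deduce that a weakly proper analytic stack with affine diagonal has a proper good moduli space if and only if it is $\sfS$-complete.
In particular, the finiteness theorem for coherent cohomology holds for such stacks with $\sfS$-completeness in place of separatedness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli problem is usually solved in two steps.
One first shows that the objects to be classified form a stack.
One then passes from the stack to a space.
In non-archimedean geometry, the framework for the first step is the theory of analytic stacks of Porta and Yu \cite{PY}.
The present paper is about the second step.

The main theorems of \cite{PY} concern proper stacks.
Properness has two parts: weak properness, which is a compactness condition in the style of Kiehl, and separatedness.
The second part forces the automorphism groups to be proper.
So it excludes $B\Gm$, stacks of semistable vector bundles, and every other stack having a linear stabilizer of positive dimension.
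In algebraic geometry such stacks are governed by the slice theorem of Alper, Hall and Rydh \cite{AHR20} and by the existence theorem of Alper, Halpern-Leistner and Heinloth \cite{AHLH}.
We prove a slice theorem and an existence theorem for analytic stacks.
The stacks are not assumed to be algebraic, nor to have a formal model.

Throughout, $k$ is an algebraically closed field of characteristic zero, complete for a non-trivial non-archimedean absolute value.
Its residue characteristic is arbitrary.
An \emph{extension} $L$ of $k$ is always complete and algebraically closed.
A \emph{stack} is a $k$-analytic $1$-stack in the sense of \cite{PY}.
Reductive groups need not be connected.

The definitions are collected in Section~\ref{sec:stacks}.
A stack has \emph{affine diagonal} if the isomorphisms between two families over an affinoid algebra form an affine scheme of finite type over that algebra.
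Our local models are the \emph{basic stacks} $[(\Spec A)\an/G\an]$, where $G$ is reductive, $A^G$ is an affinoid algebra, and $A$ is finitely generated over $A^G$.
We study them in Section~\ref{sec:reductive}.
In Section~\ref{sec:slice} we prove the slice theorem.

\begin{thm}[Theorem~\ref{thm:slice}]\label{intro:slice}
Let $\cX$ be a stack with affine diagonal, $L$ an extension of $k$, and $x\in\cX(L)$ a point with reductive stabilizer.
There exist a quasi-\'etale morphism from a basic stack, defined over $k$,
\[p\colon[(\Spec A)\an/G\an]\longrightarrow\cX,\]
and a $G$-fixed $L$-point $w$ of $(\Spec A)\an$, such that $p(w)\simeq x$ and $G_L\to\Aut(x)$ is an isomorphism.
\end{thm}

It is essential here to allow $L\neq k$, because neighborhoods of the classical points need not form a covering.

A \emph{good moduli space} is a morphism $\cX\to X$ to an analytic space which, locally on $X$, is the quotient map of a basic stack.
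A stack is \emph{$\sfS$-complete} if any two families over a disc which are meromorphically isomorphic glue to a family over $[\{ab=t\}/\Gm]$, where $t$ is the coordinate of the disc.
For vector bundles, this says that the two special fibers have opposite filtrations with the same associated graded object.
In Section~\ref{sec:moduli} we prove the existence theorem.

\begin{thm}[Theorem~\ref{thm:existence}]\label{intro:existence}
Let $\cX$ be a stack with affine diagonal, weakly proper over an affinoid space $S$.
Then $\cX$ has a good moduli space proper over $S$ if and only if $\cX$ is $\sfS$-complete.
\end{thm}

The algebraic criterion of \cite{AHLH} involves a second valuative condition, $\Theta$-reductivity.
Under weak properness no such condition is needed.
We obtain a finiteness theorem for non-separated stacks.

\begin{thm}[Theorem~\ref{thm:finiteness}]
Let $\cX$ be an $\sfS$-complete stack with affine diagonal, weakly proper over an affinoid space $S$.
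For every coherent sheaf $\cF$ on $\cX$, the $\cO(S)$-modules $H^i(\cX,\cF)$ are finitely generated, and they vanish for $i\gg0$.
\end{thm}

Let us indicate the difficulties.
The proof in \cite{AHR20} builds a morphism to $\cX$ by Tannaka duality and Artin algebraization, which use that $\cX$ is algebraic.
Over $\mathbb R$ or $\mathbb C$ one can average over a maximal compact subgroup.
Its analog here is an affinoid subgroup $K\subset G\an$, but in residue characteristic $p$ averaging over $K$ is in general unbounded.
We replace it by a theorem of van der Kallen on the cohomology of reductive groups over the integers.
This produces a local action of $K$.
Since $K$ generates nothing more than itself, a separate argument is needed to reach $G\an$.
We use analytic continuation along convex domains in a maximal torus, together with the Cartan decomposition.
Finally, for Theorem~\ref{intro:existence} we show that a small chart $\cW$ with quotient $Q$ is a closed substack of $Q\times\cX$.
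The quotients of the charts then glue by a theorem of Conrad and Temkin.

\begin{rem}
We do not treat ground fields of positive characteristic, nor higher stacks.
\end{rem}

\medskip
\paragraph{\textbf{Related works}}
The slice theorem for algebraic group actions and the fundamental lemma are due to Luna \cite{Luna}.
Their versions for algebraic stacks are in \cite{AHR20,AHR25}.
Good moduli spaces were introduced by Alper \cite{Alper}, and $\sfS$-completeness comes from \cite{AHLH}.
The plan of gluing the quotients of \'etale charts is that of \cite{AFS,AHLH}.
Rydh asked whether the slice theorem has a version for complex analytic stacks; see Doan \cite{Doan}, who treats some cases.
Theorem~\ref{intro:slice} answers the non-archimedean form of this question for stacks with affine diagonal.

The idea of linearizing a groupoid by constructing a homomorphism to its stabilizer comes from Zung \cite{Zung}.
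The deformation of a groupoid to its linear model is used by Crainic and Struchiner \cite{CS}.
Our continuation argument plays the role of Heinzner's orbit convexity \cite{Heinzner}.
Lemma~\ref{lem:KN} is a weak form of the non-archimedean Kempf--Ness theory of Burnol and Maculan \cite{Burnol,Maculan}.
Proposition~\ref{prop:basic} is an auxiliary statement of GAGA type; compare \cite{PY,Wang}.

Quotients of analytic spaces by \'etale equivalence relations were constructed in \cite{CT}.
Analytic stacks with linear stabilizers also occur in $p$-adic Hodge theory; see Mikami \cite{Mikami} for the analytic Emerton--Gee stack.

\section{Analytic stacks with affine diagonal}\label{sec:stacks}

\subsection{Notations}\label{sec:notations}

Analytic spaces are strictly $k$-analytic in the sense of Berkovich, and radii belong to $\abs{k^\times}$.
Stacks are taken for the quasi-\'etale topology and the class of quasi-smooth morphisms \cite[\S3.3]{PY}.
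A \emph{covering} is an effective epimorphism.
An \emph{atlas} of $\cX$ is a quasi-smooth covering $U\to\cX$ with $U$ affinoid.
The source and the target of a groupoid are denoted by $s$ and $\tau$.
We often omit the superscript ``an'' for algebraic groups and their representations.

We use the following standard facts; see \cite{Ber90,Ber93,Ducros,BG,KiehlAB}.
\begin{enumerate}[(i)]
\item For morphisms of good spaces $f\colon Y''\to Y'$ and $Y'\to Y$, we have $\Int(Y''/Y)=\Int(Y''/Y')\cap f\inv\Int(Y'/Y)$.
For affinoids, a point lies in $\Int(Y'/Y)$ if and only if $Y'$ has a closed immersion into a unit polydisc over $Y$ whose coordinates have absolute value $<1$ at the point.
\item A quasi-smooth morphism $Y'\to Y$ of good spaces has a local section through each $k$-point, and it is open on $\Int(Y'/Y)$.
If $Y$ is affinoid, it is a covering as soon as a compact analytic domain of $Y'$ surjects onto $Y$.
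This is so if $\Int(Y'/Y)$ surjects onto $Y$.
\item Coherent sheaves and their cohomology satisfy descent for quasi-smooth coverings.
They have no higher cohomology on a closed subspace of $Y\times\A^n$ with $Y$ affinoid.
\item In a scheme of finite type over an affinoid algebra, a $k$-point in the Zariski closure of a constructible set is the center of an analytic disc whose other $k$-points lie in the set.
(Normalize a curve through the point.)
So on $k$-points, the closure of a constructible set is the same for the Zariski topology and for the topology of the absolute value.
\end{enumerate}

A morphism of stacks $\cW\to\cX$ is \emph{quasi-\'etale} if it is quasi-smooth and $\Omega_{Y/\cX}\to\Omega_{Y/\cW}$ is an isomorphism for every quasi-smooth $Y\to\cW$.
Its diagonal is then quasi-\'etale.
So it preserves the dimensions of stabilizers.
Moreover, for a morphism to $\cX$ from a germ at a $k$-point, a lift of the center extends uniquely to a lift of the germ.

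\subsection{Affine diagonals and closed points}

\begin{defin}
An \emph{affine morphism} is a morphism of stacks $\cP\to\cY$ together with, for every affinoid $Y\to\cY$, a finitely generated $\cO(Y)$-algebra $\cC(Y)$ and an isomorphism $\cP\times_\cY Y\simeq(\Spec\cC(Y))\an$, compatible with base change.

A stack $\cX$ has \emph{affine diagonal} if the diagonal of $\cX_L$ is given such a structure for every extension $L$, compatibly with further extensions, so that composition and inversion of isomorphisms are morphisms of schemes.
\end{defin}

So for $\xi,\eta\in\cX(Y)$ we have an affine $\cO(Y)$-scheme $\Isom(\xi,\eta)$ of finite type, and the stabilizers are linear algebraic groups.

For $x\in\cX(L)$ and an affinoid $Y\to\cX_L$, the \emph{orbit} $O_x(Y)\subset Y(L)$ is the set of points whose image is isomorphic to $x$.
We say that $x$ is \emph{closed} if all its orbits are closed for the topology of the absolute value.

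Assume that $\cX$ has affine diagonal and an atlas $U$.
Orbits are constructible by Chevalley's theorem.
The point $x$ is closed if and only if $O_x(U_L)$ is Zariski closed, and this is not affected by extending $L$.
The closure of $O_x(U_L)$ is a union of orbits, because $s$ and $\tau$ are open on $L$-points.
An orbit of minimal dimension in it is closed.
We call the corresponding point a \emph{closed specialization} of $x$.

\subsection{Good moduli spaces}

\begin{defin}
A \emph{basic stack} is a stack $\cW=[W\an/G]$, where $G$ is a reductive group acting on $W=\Spec A$, the algebra $A^G$ is affinoid, and $A$ is finitely generated over $A^G$.
We call $Q=\Sp A^G$ the \emph{quotient} of $\cW$.

A \emph{good moduli space} of a stack $\cX$ is a morphism $\cX\to X$ to an analytic space, such that $X$ has a quasi-\'etale covering by affinoids $Q$ for which $\cX\times_XQ$ is basic with quotient $Q$.
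\end{defin}

Basic stacks are stable under products and under affinoid base change of the quotient.
If $G$ acts on a finitely generated algebra $C$ over an affinoid algebra, then $[(\Spec C)\an/G]$ is basic over every affinoid domain of $(\Spec C^G)\an$.
The closed $k$-points of a basic stack are the closed orbits.
There is exactly one over each $k$-point of the quotient, and it lies in the closure of every orbit of the fiber.

Let $\Delta$ be a closed disc with coordinate $t$.
Let $\Gm$ act on $a,b$ with weights $1,-1$, and put
\[\ST_\Delta=\big[\big(\Spec\cO(\Delta)[a,b]/(ab-t)\big)\an/\Gm\big].\]
This is a basic stack with quotient $\Delta$.
The open substacks $a\neq0$ and $b\neq0$ are two copies of $\Delta$, glued along $t\neq0$.
Their complement is the closed point $0$.

\begin{defin}[cf.\ \cite{AHLH}]
A stack $\cX$ with affine diagonal is \emph{$\sfS$-complete} if the following holds over every extension of $k$.
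Let $\xi,\eta\in\cX(\Delta)$, and let $\varphi$ be a point of $\Isom(\xi,\eta)$ with values in $\cO(\Delta)[1/t]$.
Then, after shrinking $\Delta$, the morphism $\ST_\Delta\setminus0\to\cX$ obtained by gluing $\xi$ and $\eta$ along $\varphi$ extends to $\ST_\Delta$.
\end{defin}

\begin{defin}[cf.\ {\cite[\S4]{PY}}]
A stack $\cX$ over an affinoid $S$ is \emph{weakly proper over $S$} if it has an atlas $U$ containing an affinoid domain $U'\subset\Int(U/S)$ which is again an atlas.
\end{defin}

A morphism is weakly proper in the sense of \cite{PY} if it has this form locally on the target.

\section{Reductive groups and basic stacks}\label{sec:reductive}

In this section we prepare the two tools for the slice theorem: a vanishing theorem for the maximal bounded subgroup, and a principle of analytic continuation.
We then show that the geometry of basic stacks is algebraic.

\subsection{The maximal bounded subgroup}\label{sec:K}

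Let $G$ be a reductive group over $k$.
Fix a pinning of $G^\circ$ with maximal torus $T$, and let $\bG$ be the corresponding Chevalley group scheme over $\mathbb Z$.
The stabilizer of the pinning meets every component of $G$.
So it contains a finite subgroup $F$ with the same property \cite[Lemme 5.11]{BS}.
Thus $G$ is a quotient of $G^\circ\rtimes F$ by a finite subgroup.
In particular, $G$ and each of its representations are defined over a number field.

Let $K^\circ\subset G^\circ$ be the affinoid subgroup of integral points of $\bG$.
Put $K=K^\circ F$ and $T_0=T\cap K^\circ$.
Let $V$ be a representation of $G$, defined over a number field $k_0\subset k$.
The ring $\Lambda=k_0\cap k^\circ$ is a field or a discrete valuation ring.
There is a $\Lambda$-lattice $V_\Lambda$ stable under $\bG$ and $F$, and it has a basis of weight vectors.
We always give $V$ the norm for which such a basis is orthonormal.
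This norm is $K$-invariant.
We write $\bB_V(r)$ for the closed ball of radius $r$.
We fix a faithful representation $E$ of determinant one, and we write $\norm g$ for the norm of $g\in G$ acting on $E$.

Let $T^+\subset T\an$ be the domain where all positive roots have absolute value at most $1$.
The Cartan decomposition, which holds for non-discrete valuations \cite[\S\S7.3--7.4]{BT}, states that for every extension $L$
\begin{equation}\label{eq:cartan}
G^\circ(L)=K^\circ(L)\,T^+(L)\,K^\circ(L),
\end{equation}
and that the middle factor is unique modulo $T_0(L)$.
It implies that $K=\{\norm g\le1\}$.

We will use the following result.

\begin{thm}[{\cite{FvdK}, \cite[\S10]{vdK}}]\label{thm:vdK}
Let $\bG$ be a Chevalley group scheme over a noetherian ring $\Lambda$, acting on a finitely generated $\Lambda$-algebra $A$.
Then $A^\bG$ is finitely generated over $\Lambda$, and each $H^i(\bG,A)$ is a finite $A^\bG$-module.
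\end{thm}

Let $V,V'$ be two representations.
We apply the theorem to $\Lambda[V]\otimes\Sym V'_\Lambda$ and take the part of degree one in $V'$.
We see that $H^i(\bG,\Lambda[V]\otimes V'_\Lambda)$ is finite over $\Lambda[V]^\bG$.
For $i>0$ it vanishes rationally, so it is killed by a nonzero integer.

\begin{lem}\label{lem:vanishing}
Let $\bB_0$ be a polydisc with trivial action and $\bB=\bB_0\times\bB_V(1)$.
Let $M$ be a finite $G$-equivariant $\cO(\bB_0)[V]$-module, and put $\widehat M=M\otimes\cO(\bB)$.
Then the complex of analytic cochains $C^j(K,\widehat M)=\cO(K^j)\widehat\otimes\widehat M$ is exact in positive degrees.
\end{lem}
\begin{proof}
The complex is an exact functor of $M$.
The ring $\cO(\bB_0)[V]$ is regular of finite dimension, and $G$ is linearly reductive.
So $M$ has a finite resolution by equivariant direct summands of modules of the form $\cO(\bB_0)[V]\otimes V'$.
Hence we can assume that $M$ is of this form.

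The complex computes coherent cohomology on $[\bB/K]$.
Using the trace of the finite \'etale map $[\bB/K^\circ]\to[\bB/K]$, we can replace $K$ by $K^\circ$.
Let $C^\bullet$ be the Hochschild complex of $\Lambda[V]\otimes V'_\Lambda$, tensored with the flat $\Lambda$-algebra of polynomials over $k^\circ$ in the coordinates of $\bB_0$.
Our complex is obtained by completing $C^\bullet$ and tensoring with $k$.
The terms of $C^\bullet$ are flat over $k^\circ$, and each $H^i(C^\bullet)$ with $i>0$ is killed by a nonzero integer.
So completion does not change these groups, and they vanish after tensoring with $k$.
\end{proof}

\subsection{Analytic continuation}

\begin{lem}\label{lem:continuation}
Let $f\colon Y'\to Y$ be quasi-smooth.
Let $Y''\subset Y'$ be an analytic domain which meets every connected component of the fiber over every $k$-point.
Let $N$ be a coherent sheaf on $Y$.
Then a coherent subsheaf of $f^*N$ which vanishes on $Y''$ is zero.
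In particular, the only closed subspace of $Y'$ containing $Y''$ is $Y'$, and a morphism from $Y'$ to a separated space is determined by its restriction to $Y''$.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the ideal of a $k$-point of $Y$.
The sheaf $f^*(N/\mathfrak m^nN)$ is a successive extension of copies of the structure sheaf of the fiber.
On a connected quasi-smooth space, a coherent ideal which vanishes on a nonempty analytic domain is zero.
So our subsheaf is contained in $\mathfrak m^nf^*N$ for all $n$.
By Krull's theorem, its stalks at all $k$-points vanish.
\end{proof}

We say ``by continuation'' when we apply this lemma.
There are two cases.

In the first case, each fiber is a \emph{convex domain} of $T$, that is, a domain containing $T_0$ and defined by upper bounds on the absolute values of finitely many characters.
Such a domain is connected, and we take $Y''=T_0\times Y$.
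For $\norm v\le r$, $c\ge1$ and $h\in K^\circ(k)$, the conditions
\[\norm{av}\le r,\qquad \norm a\le c,\qquad \norm{a\inv ha}\le1\]
define convex domains, because our norms come from bases of weight vectors.

In the second case, we are given a morphism $v\colon Y\to\bB_V(r)$, and we take $Y''=K\times Y$ inside
\[\cG_c(Y)=\{(g,y)\in G\times Y:\ \norm{g\,v(y)}\le r,\ \norm g\le c\},\qquad 1\le c\le\infty.\]
Indeed, write a $k$-point of a fiber as $k_1ak_2$ with $k_1,k_2\in K(k)$ and $a\in T(k)$.
The set of $a'$ for which $k_1a'k_2$ lies in the fiber is convex.
So it connects the point to $K$.
The lemma applies likewise to $K\times K\times Y\subset\cG_c(Y)\times_Y\cG_c(Y)$.
We write $\cG=\cG_\infty$.

\subsection{Basic stacks}

Let $f_i$ be homogeneous generators of $k[V]^G$, of degrees $d_i>0$.
Put $\nu(v)=\max_i\abs{f_i(v)}^{1/d_i}$.

\begin{lem}\label{lem:KN}
There is $\epsilon>0$ such that for all $r$, the action map $G\times\bB_V(r)\to V$ is a covering over the domain $\{\nu\le\epsilon r\}$.
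\end{lem}
\begin{proof}
The image of $G\times\{\norm v<1/2\}$ in $V\an$ is open.
It contains $\{\nu=0\}$ by the Hilbert--Mumford criterion.
By compactness, it contains $\{\norm v\le1,\ \nu\le\epsilon\}$ for some $\epsilon>0$.
By homogeneity, a nonzero vector with $\nu(v)\le\epsilon\norm v$ can be moved by $G$, over an extension, to a vector of less than half its norm.
Iterating, a vector with $\nu(v)\le\epsilon r$ can be moved into the open ball of radius $r$.
We conclude by Section~\ref{sec:notations}(ii).
\end{proof}

Let $\cW=[W\an/G]$ be basic, with $W=\Spec A$ and quotient $Q$.
Choose an equivariant closed immersion $W\an\subset Q\times V$ defined by generators of $A$.
The function $\nu$ is bounded on $W\an$.
So for large $r$ the affinoid $Y=W\an\cap\{\norm v\le r\}$ is an atlas of $\cW$, with groupoid $\cG(Y)$.

\begin{prop}\label{prop:basic}
\begin{enumerate}[(i)]
\item Coherent sheaves on $\cW$ have no higher cohomology.
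For a finite equivariant $A$-module $M$, we have $H^0(\cW,M\an)=M^G$.
\item Analytification is an equivalence from finite equivariant $A$-modules to coherent sheaves on $\cW$.
\item Every affine morphism to $\cW$ is of the form $[(\Spec C)\an/G]\to\cW$ for a finitely generated equivariant $A$-algebra $C$.
\item Every morphism of basic stacks is the analytification of a morphism of the corresponding algebraic quotient stacks.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Kiehl's comparison theorem \cite{KiehlDR}, the algebraic and the analytic de Rham cohomology of $G^\circ$ agree.
In top degree, this says that the derivatives of analytic functions along invariant vector fields span a hyperplane in the Fr\'echet space $\cO((G^\circ)\an)$.
The hyperplane is closed by the open mapping theorem.
So the Reynolds operator $k[G]\to k$ extends continuously to $\cO(G\an)$.
By density, the extension is invariant.

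The cohomology of a coherent sheaf on $[Q\times V/G]$ is computed by its sections on the spaces $G^j\times Q\times V$.
Applying the Reynolds operator to one variable contracts this complex in positive degrees.
This gives the vanishing.
It also shows that taking invariant sections is exact.

Write $M$ as a quotient of $\cO(Q)[V]\otimes V'$.
An element of $H^0(\cW,M\an)$ lifts to an equivariant map $Q\times V\to V'$.
Expand this map as $\sum_mu_m$, with $u_m$ homogeneous of degree $m$.
Then $\norm{u_m}c^m\to0$ for every $c$.
By Theorem~\ref{thm:vdK}, there are finitely many homogeneous generators $h_i$ of $\Lambda[V]^\bG$ and $e_j$ of $(\Lambda[V]\otimes V'_\Lambda)^\bG$.
The invariants form a saturated sublattice in each degree.
So $u_m=\sum b_{\alpha j}h^\alpha e_j$, with $\abs\alpha\le m$ and $b_{\alpha j}\in\cO(Q)$ of norm at most $\norm{u_m}$.
The $h_i$ map to the finite $\cO(Q)$-algebra $A^{G^\circ}$, and the $e_j$ to the finite $\cO(Q)$-module $M^{G^\circ}$.
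Hence the series converges in $M^{G^\circ}$.
Since $M$ injects into $H^0(W\an,M\an)$, our section lies in $M^G$.

(ii) Full faithfulness follows from (i).
Let $\cF$ be coherent, and let $w\in W(k)$ have closed orbit.
Its stabilizer $H$ is reductive.
The analytic representation of $H$ on the fiber $\cF(w)$ is algebraic.
Indeed, a maximal torus acts by characters, by Laurent expansion.
The root vectors shift the weights, so they are nilpotent and the root subgroups act polynomially.

So there are a representation $V'$ of $G$ and an $H$-equivariant surjection $V'\to\cF(w)$.
By (i), it lifts to an equivariant map $\cO\otimes V'\to\cF$.
Let $\cF'$ be the sum of the images of all such maps.
It is a finite sum, because $\cW$ has an affinoid atlas.
The support of $\cF/\cF'$ is closed, invariant, and contains no closed orbit.
So it is empty.
Repeating the argument for the kernel, we present $\cF$ as the cokernel of a map between algebraic sheaves.

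(iii) Let $\cC=\cC(Y)$ be the given algebra on the atlas $Y$.
On each affinoid $\cG_c(Y)$ with $c<\infty$, we have $\tau^*\cC\simeq s^*\cC$.
So for every finite $\cO(Y)$-submodule $N\subset\cC$, there is a finite submodule $N_c\supset N$ with $\tau^*N\subset s^*N_c$.

Take $N$ generating the algebra $\cC$, and let $M$ be the sum of its translates under $K(k)$.
It is contained in $N_1$, so it is finite.
The map $\tau^*M\to s^*(M_c/M)$ vanishes on $\{g\}\times Y$ for all $g\in K(k)$.
Since $K$ is reduced, it vanishes on $K\times Y$.
By continuation, it vanishes on $\cG_c(Y)$.
So $M$ descends to $\cW$.
The images of $\Sym^{\le j}M$ in $\cC$ descend as well, and they exhaust $\cC$.
We apply (ii) to them and to their multiplication maps.

(iv) A morphism $\cW'\to\cW$ is a $G$-torsor with an equivariant map to $W\an$.
The torsor is the relative spectrum of the union of the vector bundles associated with the finite-dimensional subrepresentations of $k[G]$.
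The map is determined by its values on the finite-dimensional subrepresentations of $A$.
By (i) and (ii) for $\cW'$, all these data are algebraic.
\end{proof}

\begin{lem}[fundamental lemma]\label{lem:fundamental}
Let $f\colon\cW'\to\cW$ be a morphism of basic stacks with quotients $Q',Q$.
Let $w'$ be a closed $k$-point whose image $w$ is closed.
Assume that $f$ identifies the infinitesimal neighborhoods of $w'$ and $w$.
This holds if $f$ is quasi-\'etale and $\Aut(w')\simeq\Aut(w)$.
Then $f$ induces an isomorphism between the base changes to the completed local rings of $Q'$ and $Q$, and also between the preimages of suitable affinoid neighborhoods in $Q'$ and $Q$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:basic}(iv), $f$ is algebraic.
By \cite[Theorem 1.6]{AHR25}, coherent sheaves on the base change to the completed local ring are the same as compatible systems of coherent sheaves on the infinitesimal neighborhoods of the closed point.
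By Tannaka duality \cite[Theorem 1.1]{HR}, the same then holds for morphisms to noetherian algebraic stacks with affine diagonal.
This gives the first assertion.

In particular, $Q'\to Q$ induces an isomorphism of completed local rings.
After shrinking, we can assume that $Q'=Q$.
By faithfully flat descent and finite presentation, $f$ is an isomorphism over a Zariski neighborhood of the point.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\cW\to\cY$ be quasi-\'etale with $\cW$ basic.
Every $k$-point of $\cW$ above a closed point of $\cY$ is closed.
\end{lem}
\begin{proof}
A point in the boundary of its orbit would lie above the same closed point, and it would have a stabilizer of larger dimension.
\end{proof}

Let $k\{t\}$ be the ring of germs of analytic functions at $0\in\A^1$.
Every finite extension of $k\{t\}[1/t]$ is obtained by extracting a root of $t$.
An \emph{arc} is a germ at $0$ of a morphism from a disc.
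A \emph{meromorphic arc} in a scheme of finite type over an affinoid algebra $\cO(Q)$ is a $k\{t\}[1/t]$-point lying over an arc in $Q$.

\begin{lem}\label{lem:arc}
Let $[W\an/G]$ be basic, and let $w\in W(k)$ have closed orbit and image $q\in Q$.
Let $\xi$ be a meromorphic arc in $W$ lying over an arc centered at $q$.
After extracting a root of $t$, there is $g\in G(k\{t\}[1/t])$ such that $g\xi$ is an arc centered at $w$.
\end{lem}
\begin{proof}
Let $\xi$ be defined over $\cO(\Delta)[1/t]$.
Consider the closure of the constructible set $G\xi$ in the base change of $W$ to $\cO(\Delta)$.
It is invariant, so its image in $\Spec\cO(\Delta)$ is closed.
Hence its fiber over $0$ is nonempty, and so it contains $w$.
Choose an arc centered at $w$ whose other points lie in $G\xi$, and lift its generic point to $G$ over a finite extension.
\end{proof}

\section{The slice theorem}\label{sec:slice}

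We first construct a chart around a closed subspace on which the stabilizer is constant and the orbits are discrete.
We then reduce to this situation at an arbitrary point.

\subsection{Linearization along a closed subspace}

\begin{thm}\label{thm:linearization}
Let $G$ be a reductive group.
Let $U$ be affinoid and $U\to\cX$ quasi-smooth of relative dimension $\dim G$.
Assume that $R=U\times_\cX U$ is a closed subspace of $U\times U\times\A^n$ for some $n$.
Let $Z\subset U$ be a closed subspace, with an isomorphism between $G\times Z$ and the automorphism group of $Z\to\cX$.

Then there are an affinoid neighborhood $Y$ of $Z$ in $U$, a basic stack $\cW=[W\an/G]$ and a factorization
\[Y\longrightarrow W\an\longrightarrow\cW\xrightarrow{\ p\ }\cX\]
such that $Y$ is an atlas of $\cW$, the image of $Z$ is fixed by $G$, the morphism $p$ is quasi-\'etale, and $p$ induces the given isomorphism of automorphism groups over $Z$.
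\end{thm}

\begin{proof}
The closed immersions of $G\times Z$ into $s\inv(Z)$ and $\tau\inv(Z)$ are morphisms of quasi-smooth $Z$-spaces of the same relative dimension.
So they are open.
Let $\Omega$ be a rational domain in some $\{\norm g\le c\}\subset G$.
There is an affinoid domain $R_\Omega\subset R$ with
\begin{equation}\label{eq:ROmega}
R_\Omega\cap s\inv(Z)=R_\Omega\cap\tau\inv(Z)=\Omega\times Z.
\end{equation}
Indeed, we take an affinoid domain of $R$ containing $\Omega\times Z$, lift the inequalities defining $\Omega$, and add one inequality to exclude the other components of $s\inv(Z)\cup\tau\inv(Z)$.

\medskip\noindent\emph{Step 1: deformation to the normal cone.}
Let $J$ be the ideal of $Z$.
Near $G\times Z$ we have $s^*J=\tau^*J$.
Since $s$ and $\tau$ are flat, this defines an action of $G\an$ on $\gr_J\cO(U)$.
The action is algebraic by Proposition~\ref{prop:basic}(ii) for $Z\times BG$.
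Choose a representation $V$ and an equivariant surjection $V^*\otimes\cO(Z)\to J/J^2$.
Lift it to a map $z\colon U\to V$ vanishing on $Z$.
After shrinking $U$ around $Z$, the coordinates of $z$ generate $J$.
Choose also a closed immersion of $Z$ into the unit ball $\bB_0$ of a trivial representation $V_0$, and extend it to $z_0\colon U\to V_0$.
Put $\bB=\bB_0\times\bB_V(1)$.

Let $\Delta$ be the unit disc with coordinate $t$.
Let $\sU\subset U\times\bB_V(1)\times\Delta$ be the closed subspace obtained by imposing $z=ty$, where $y$ is the coordinate on $\bB_V(1)$, and killing the $t$-torsion.
Its algebra is a flat base change of the extended Rees algebra $\cO(U)[t,J/t]$.
So we have the following description.
\begin{itemize}
\item The fiber $\sU_0$ over $t=0$ is the part of the normal cone of $Z$ lying in $\bB$.
\item The fiber over $t=c\neq0$ is $\{\norm z\le\abs c\}\subset U$.
\item The subspace $y=0$ is $Z\times\Delta$.
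\end{itemize}

Put $\sR=R_K\times_{s,U}\sU$.
It is flat over $\Delta$, with central fiber $K\times\sU_0$.
On $R_K$ we can write $\tau^*z=\alpha\cdot s^*z$, where $\alpha$ is a matrix of functions which restricts on $K\times Z$ to the action of $K$ on $V$.
Define the target of $(\gamma,y,t)\in\sR$ to be $(\tau(\gamma),\alpha(\gamma)y,t)$.
On the central fiber, the target takes values in $\sU$, and the unit, the inverse and the multiplication take values in $R_K$.
By Lemma~\ref{lem:tube}(i), this remains true after shrinking $\Delta$.
The groupoid axioms hold for $t\neq0$, hence everywhere.
We have obtained an affinoid groupoid $\sR\rightrightarrows\sU$, flat over $\Delta$, whose central fiber is the action groupoid of $K$ on $\sU_0$.

\medskip\noindent\emph{Step 2: a homomorphism to $K$.}
Let $\sR_2$ be the space of composable pairs, with multiplication $m$ and projections $p_1,p_2$.
Let $P$ be a tuple of polynomials generating the ideal of the closed subvariety $G\subset\End(E)$.
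Choose $\rho_0\colon R_K\to\End(E)$ extending the projection $K\times Z\to K$.
Let $I\subset\cO(\sR)$ be the ideal generated by $y$.
For $\mu\in I\otimes\End(E)$, put $\rho=\rho_0+\mu$ and
\[\Phi(\mu)=\big(P(\rho),\ m^*\rho-p_1^*\rho\cdot p_2^*\rho\big).\]
We have $\Phi(0)\equiv0$ modulo $t$.
Let us check the hypotheses of Lemma~\ref{lem:convergence}.

Let $I_0\subset\cO(\sU_0)$ be the ideal of $Z$, and let $\mathfrak g$ be the Lie algebra of $G$.
Since $Z\times\Delta$ is flat over $\Delta$, we have $I\cap(t^j)=t^jI$ and $I/tI=\cO(K)\widehat\otimes I_0$.
The same holds on $\sR_2$.
Lemma~\ref{lem:vanishing} applies to the tensor product of $I_0$ with any representation.

Assume that $\mu\equiv0$ modulo $t$ and $\Phi(\mu)\equiv0$ modulo $t^j$.
Since $\Phi(\mu)$ vanishes on $y=0$, the map $\rho$ is a homomorphism to $G$ modulo $t^jI$.
As $G$ is smooth, we can correct it by an element of $t^jI\otimes\End(E)$ so that it takes values in $G$ modulo $t^{j+1}I$.
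Its failure to be a homomorphism is then a cocycle in $C^2(K,\mathfrak g\otimes I_0)$.
This cocycle is a coboundary.
So a second correction gives a solution modulo $t^{j+1}$.

Let $(\ell_1,\ell_2)$ be the linear part of $\Phi$ modulo $t$.
The map $\ell_1$ is a homomorphism of finite modules over an affinoid algebra, so it is strict.
Its kernel is $C^1(K,\mathfrak g\otimes I_0)$.
On this kernel $\ell_2$ is the coboundary map followed by a closed embedding.
The image of the coboundary map is the closed space of $2$-cocycles.
Hence $\ell_2$ is strict on $\ker\ell_1$, and so $(\ell_1,\ell_2)$ has closed image.

By Lemma~\ref{lem:convergence}, after shrinking $\Delta$ there is a homomorphism $\rho\colon\sR\to G$ which is the projection on $t=0$ and on $y=0$.
By Lemma~\ref{lem:tube}, after shrinking again, it takes values in $K$, and $(\rho,s)\colon\sR\to K\times\sU$ is an isomorphism.

Next we look for $\theta\colon\sU\to V_0\oplus V$ satisfying $\tau^*\theta=\rho\cdot s^*\theta$, of the form $(z_0,y)+\mu$ with $\mu$ in the ideal generated by $y$.
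This equation is linear, and $\mu=0$ solves it modulo $t$.
The obstructions lie in $H^1(K,(V_0\oplus V)\otimes I_0)=0$.
The same vanishing shows that the linear part has closed image.
So Lemma~\ref{lem:convergence} gives a solution.
Over a smaller disc, $\theta$ defines a closed immersion $\sU\to\bB\times\Delta$ by Lemma~\ref{lem:tube}.
Its $V$-component differs from $y$ by an element of $t\cdot(y)$, so over a small disc it generates the same ideal as $y$.

We now take the fiber over a small $t\neq0$.
We obtain an affinoid neighborhood $W_0$ of $Z$ in $U$, embedded as a $K$-stable closed subspace of $\bB$, such that $Z=W_0\cap(\bB_0\times0)$.
We also obtain a morphism of groupoids
\[\psi\colon K\times W_0\longrightarrow R.\]
It is an isomorphism onto an affinoid domain, and it is the given map on $K\times Z$.

For $w\in V_0\oplus V$, let $\norm w$ be the norm of its $V$-component.
For $r\le1$, put $W_0(r)=W_0\cap\{\norm w\le r\}$.
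By continuation, the action map from $\cG(W_0(r))$ to $\bB$ factors through $W_0(r)$.

\medskip\noindent\emph{Step 3: continuation along the torus.}
Fix $c>1$ and put $T_1=\{a\in T:\norm a\le c\}$.
Use the big cell to choose a polydisc $\Sigma$ through $1$ in the product of the negative and the positive root subgroups.
Then $\Omega=T_1\Sigma\simeq T_1\times\Sigma$ is a rational domain as in \eqref{eq:ROmega}.
Put $N(r)=R_\Omega\cap s\inv(W_0(r))$.

By Lemma~\ref{lem:tube}(i), for small $r$ the space $N(r)$ contains the unit section, its image under $\tau$ lies in $W_0$, and the formula $a\cdot\gamma=\psi(a,\tau(\gamma))\,\gamma$ defines an action of $T_0$ on it.
The coordinates of $T_1\times\Sigma$ are eigenfunctions for $T_0$.
Lift them to $N(r)$, and replace each lift by its component of the same weight.
These components exist by Laurent expansion on $T_0$.
After decreasing $r$, Lemma~\ref{lem:tube} gives a $T_0$-equivariant isomorphism
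\[N(r)\simeq T_1\times\Sigma\times W_0(r),\]
in which the unit section is $w\mapsto(a(w),\sigma(w),w)$ with $a(w)\in T_0$.
We fix this $r$.
Define
\[\varphi\colon T_1\times W_0(r)\longrightarrow R,\qquad\varphi(b,w)=(b\,a(w),\sigma(w),w).\]
It agrees with $\psi$ on $T_0\times W_0(r)$.
By continuation, $\varphi(b,w)$ is an arrow from $w$ to $bw$.

Put $\cT=\{(a,w)\in T\times W_0(r):\norm{aw}\le r\}$.
Let $b\in T_1$ and $(b^n,w)\in\cT$.
Then $\norm{b^jw}\le r$ for $0\le j\le n$, since $b$ is diagonal.
So the product
\[\varphi_n(b,w)=\varphi(b,b^{n-1}w)\cdots\varphi(b,bw)\,\varphi(b,w)\]
is defined.
For $b\in T_0$ it equals $\psi(b^n,w)$.
By continuation, it is invariant under multiplication of $b$ by the $n$-torsion of $T$.
So it descends along the Galois covering $b\mapsto b^n$ to $\cT\cap\{\norm a\le c^n\}$.
By continuation again, these maps glue to a morphism $\psi_T\colon\cT\to R$ which agrees with $\psi$ on $T_0\times W_0(r)$.

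For $(a,w)\in\cT$, we have
\begin{align}
\psi_T(ea,w)&=\psi(e,aw)\,\psi_T(a,w)&&\text{if }e\in T_0,\label{eq:R1}\\
\psi(h,aw)\,\psi_T(a,w)&=\psi_T(a,h'w)\,\psi(h',w)&&\text{if }h,h'\in K^\circ,\ ha=ah'.\label{eq:R2}
\end{align}
Indeed, both identities hold for $a\in T_0$.
For fixed $(e,w)$, respectively $(h,w)$, the admissible $a$ form a convex domain.

\medskip\noindent\emph{Step 4: continuation to the whole group.}
The product map $K^\circ\times T^+\times K^\circ\to G^\circ$ is quasi-smooth, because $K^\circ$ is an analytic domain of $G^\circ$.
It is surjective by \eqref{eq:cartan}, and the preimage of each $\{\norm g\le c'\}$ is compact.
So it is a covering.
On its pullback to $\cG(W_0(r))$, define
\[\Psi(k_1,a,k_2,w)=\psi(k_1,ak_2w)\,\psi_T(a,k_2w)\,\psi(k_2,w).\]

We claim that $\Psi$ descends.
Consider two points with values in an affinoid, having the same $w$ and satisfying $k_1ak_2=k_1'a'k_2'$.
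By the uniqueness in \eqref{eq:cartan}, the morphism $a'a\inv$ factors through the affinoid domain $T_0$.
By \eqref{eq:R1}, we can absorb it into $k_1'$ and assume that $a'=a$.
Then \eqref{eq:R2}, applied at $k_2w$ with $h=k_1'^{-1}k_1$ and $h'=k_2'k_2\inv$, shows that the two values of $\Psi$ agree.

So we have extended $\psi$ to the part of $\cG(W_0(r))$ lying over $G^\circ$.
For each other component of $G$, choose a representative $f\in F$ and put $\psi(fg,w)=\psi(f,gw)\psi(g,w)$.
We obtain a morphism $\psi\colon\cG(W_0(r))\to R$ extending the original one.
It is a morphism of groupoids, because the identity $\psi(h,w)=\psi(hg\inv,gw)\psi(g,w)$ holds for $g,h\in K$, hence everywhere by continuation.
For the same reason, it is the given map on $G\times Z$.

\medskip\noindent\emph{Step 5: the chart.}
Let $\epsilon$ be as in Lemma~\ref{lem:KN}.
The stack $[\bB_0\times\{\nu\le\epsilon r\}/G]$ is basic, with atlas $\bB_0\times\{\nu\le\epsilon r,\ \norm v\le r\}$.
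The closed subspace $Y=W_0(r)\cap\{\nu\le\epsilon r\}$ of this atlas is stable under the groupoid.
So it defines a closed substack $\cW$, which is basic by Proposition~\ref{prop:basic}(ii).

The affinoid $Y$ is a neighborhood of $Z$ in $U$ and an atlas of $\cW$, with groupoid $\cG(Y)$.
So $\psi$ defines a morphism $p\colon\cW\to\cX$.
It is quasi-smooth because $Y\to\cX$ is.
Both $Y\times_\cW Y$ and $Y\times_\cX Y$ contain $K\times Y$ as an analytic domain around the unit section.
So $\Omega_{Y/\cX}\simeq\Omega_{Y/\cW}$, and $p$ is quasi-\'etale.
\end{proof}

\subsection{Slices at Berkovich points}

\begin{lem}\label{lem:cut}
Let $\cX$ be a stack with affine diagonal over an affinoid $S$, and let $x\in\cX(L)$.
There are an affinoid $U$, a quasi-smooth morphism $U\to\cX$ of relative dimension $\dim\Aut(x)$, and a lift $u\in U(L)$ of $x$.
If $x$ lifts to the interior, relative to $S$, of some affinoid quasi-smooth over $\cX$, then we can take $u$ in $\Int(U/S)$.
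\end{lem}
\begin{proof}
Start with any quasi-smooth $U\to\cX$, of constant relative dimension $d$, and a lift $u$.
It suffices to lower $d$ when $d>\dim\Aut(x)$.
Embed $U$ into a unit polydisc over $S$ with coordinates $z_i$.
Choose $r\le1$ with $\abs{z_i(u)}\le r$ for all $i$.
If $u$ is an interior point, we arrange that $r<1$.
Then $U'=\{\abs{z_i}\le r\}$ lies in $\Int(U/S)$.

The space $\Gamma=\Sp L\times_{\cX_L}U'_L$ is quasi-smooth of dimension $d$.
The nonempty fibers of $\Gamma\to U'_L$ are torsors under $\Aut(x)$.
So the closure of $O_x(U'_L)$ has an irreducible component $O$ of positive dimension.
It lies over a single $L$-point of $S$, so it is closed in the polydisc of radius $r$ over $L$.

The reduction of $O$ has positive dimension and is finite over the reduction of this polydisc.
So the reduction of some rescaled coordinate $z_i$ is not constant on one of its components.
Let $c\in k$ with $\abs c\le r$.
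If $c$ avoids finitely many residue classes, then the reduction of $z_i-c$ has a zero but vanishes on no component.
It follows that $z_i-c$ has a zero on $O$.
Otherwise its inverse would have absolute value $1/r$ on the Shilov boundary, and the reduction of $z_i-c$ would be a unit.

These zero loci are pairwise disjoint hypersurfaces of $O$.
So all but finitely many of them meet the orbit itself.
On the other hand, $z_i$ has finitely many critical values on $\Gamma$.
Indeed, $\Omega_\Gamma$ is the pullback of the vector bundle $\Omega_{U/\cX}$.
So the critical locus is a closed subscheme of the affine scheme underlying $\Gamma$, and $z_i$ is constant on each of its irreducible components.

Hence there are $c\in k$ and $u'\in O_x(U'_L)$ such that $z_i(u')=c$ and $dz_i\neq0$ in $\Omega_{U/\cX}$ at $u'$.
We replace $(U,u)$ by a small affinoid neighborhood of $u'$ in $\{z_i=c\}\subset U$.
It is quasi-smooth over $\cX$ of relative dimension $d-1$.
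\end{proof}

\begin{thm}\label{thm:slice}
Let $\cX$ be a stack with affine diagonal, and let $x\in\cX(L)$ have reductive stabilizer.
There are a basic stack $\cW=[W\an/G]$ over $k$, a quasi-\'etale morphism $p\colon\cW\to\cX$ and a $G$-fixed point $w\in W\an(L)$ such that $p(w)\simeq x$ and $G_L\simeq\Aut(x)$.

Assume moreover that $\cX$ lies over an affinoid $S$ and that $x$ lifts to the interior, relative to $S$, of an affinoid quasi-smooth over $\cX$.
Then we can arrange that $w$ lifts to $\Int(Y/S)$ for an atlas $Y$ of $\cW$.
\end{thm}
\begin{proof}
Choose $U$ and $u$ as in Lemma~\ref{lem:cut}, with $S=\Sp k$ for the first assertion.
Regard $u$ as a point of the Berkovich space $U$, and let $\kappa$ be the residue field of the noetherian local ring $\cO_{U,u}$.
The stabilizer is an affine group scheme of finite type over $\cO(U)$, and it is reductive over $\kappa$.
By Section~\ref{sec:K}, over a finite extension of $\kappa$ it becomes the base change of a reductive group $G$ over $k$.
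This extension comes from a finite \'etale covering of a neighborhood of $u$.
We replace $U$ by this covering, and so we can assume that the stabilizer over $\kappa$ is $G_\kappa$.

After shrinking $U$ around $u$, there is a closed subspace $Z$ with $\cO_{Z,u}=\kappa$.
After shrinking again, the isomorphism over $\kappa$ extends to an isomorphism of the stabilizer over $Z$ with $G\times Z$.
These operations preserve the condition $u\in\Int(U/S)$.
We conclude by Theorem~\ref{thm:linearization}.
\end{proof}

\begin{rem}
If $\cX$ is quasi-smooth and $x$ is a $k$-point, then $Z$ is a point and we can take for $V$ the tangent space of $U$.
The chart is then an analytic domain in the linear quotient $[V/G]$.
\end{rem}

\section{Existence of good moduli spaces}\label{sec:moduli}

In this section we use $\sfS$-completeness to control the fiber products of charts, and we glue their quotients.
In Sections~\ref{sec:arcs} and \ref{sec:embedding}, $\cX$ is an $\sfS$-complete stack with affine diagonal, and $U\to\cX$ is an atlas.
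The statements about $k$-points are valid over every extension.

\subsection{Extension of arcs}\label{sec:arcs}

\begin{lem}\label{lem:reductive}
The stabilizer $H$ of a closed point $x\in\cX(k)$ is reductive.
\end{lem}
\begin{proof}
Give $O=O_x(U)$ its reduced structure.
Then $s\inv(O)=\tau\inv(O)$, so $O$ defines a closed substack of $\cX$.
By generic flatness, $\Sp k\times_\cX U\to O$ is flat over some $k$-point.
Any two $k$-points of $O$ are joined by an arrow, and $s,\tau$ are flat.
So this map is flat everywhere.
It is surjective with smooth fibers.
Hence our closed substack is $BH$.

Assume that the unipotent radical of $H$ is not trivial, and choose an embedding $u$ of $\mathbb G_{\mathrm a}$ into it.
Glue two constant families $x$ along $u(1/t)$, and extend to $\ST_\Delta\to\cX$.
Since $x$ is closed and $\ST_\Delta$ is reduced, this morphism factors through $BH$.
So each representation of $H$ gives a vector bundle on $\ST_\Delta$.
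If the unipotent radical acts trivially, this bundle is trivial outside $0$, hence trivial.
In general it is a successive extension of trivial bundles, so it is trivial by Proposition~\ref{prop:basic}(i).
For a faithful representation, this implies that $u(1/t)$ has no pole, a contradiction.
\end{proof}

\begin{defin}
A \emph{centered chart} is a quasi-\'etale morphism $p\colon\cW\to\cX$ from a basic stack, together with a closed point $w\in\cW(L)$, such that $x=p(w)$ is closed and $\Aut(w)\simeq\Aut(x)$.
We denote by $Q$ the quotient of $\cW$, and by $q$ the image of $w$ in $Q$.
\end{defin}

In the next two lemmas we fix a centered chart with $L=k$.
By Lemma~\ref{lem:closed}, $w$ is the only $k$-point of $\cW$ which lies over both $q$ and $x$.

Let $\cY\to\cX$ be a morphism from a basic stack.
Then $\cP=\cW\times_\cX\cY$ is affine over $\cW\times\cY$.
By Proposition~\ref{prop:basic}(iii), it is the quotient of the analytification of an affine scheme by a reductive group.
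So we can speak of meromorphic arcs in $\cP$.

\begin{lem}\label{lem:extension}
Let $\zeta$ be a meromorphic arc in $\cP$.
Assume that its image in $Q$ is centered at $q$, and that its image in $\cY$ is an arc $\eta$.
After extracting a root of $t$, there is an arc in $\cP$ which lifts $\eta$ and is isomorphic to $\zeta$ on a punctured disc.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:arc}, we can assume that the image of $\zeta$ in $\cW$ is an arc $\xi$ centered at $w$.
Then $\zeta$ is a meromorphic isomorphism between the images of $\xi$ and $\eta$ in $\cX$.
By $\sfS$-completeness, we obtain $\sigma\colon\ST_\Delta\to\cX$, which is given by $\xi$ on $a\neq0$ and by $\eta$ on $b\neq0$.
The points $(a,0)$ with $a\neq0$ map to the closed point $x$.
So $\sigma(0)\simeq x$.

The stack $\cW\times_\cX\ST_\Delta$ is locally basic and quasi-\'etale over $\ST_\Delta$.
Its point $(w,0)$ is closed by Lemma~\ref{lem:closed}.
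The stabilizer of this point is $\Aut(w)\times_{\Aut(x)}\Gm=\Gm$.
By Lemma~\ref{lem:fundamental}, after shrinking $\Delta$ the morphism $\sigma$ lifts to $\sigma'\colon\ST_\Delta\to\cW$ with $\sigma'(0)=w$.

The restriction of $\sigma'$ to $a\neq0$ is a lift of $p\circ\xi$.
Its center lies over $q$ and $x$, so it is $w$.
Since $\Aut(w)\simeq\Aut(x)$ and $p$ is quasi-\'etale, this lift is isomorphic, as a lift, to $\xi$.
Therefore the restriction of $\sigma'$ to $b\neq0$ is the required arc.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $\cW_q$ be the fiber of $\cW$ over $q$.
The functor $\cW_q(k)\to\cX(k)$ is fully faithful.
\end{lem}
\begin{proof}
Take $\cY=\cW$.
Let $\zeta$ be a closed $k$-point of $\cP$ over $(q,q)$, regarded as a constant arc.
By Lemma~\ref{lem:arc}, after a meromorphic translation its second component becomes an arc centered at $w$.
By Lemma~\ref{lem:extension}, the closure of the orbit of $\zeta$ contains a point with second component $w$.
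Since $\zeta$ is closed, its own second component is $w$.
Its first component then lies over $q$ and $x$, so it is $w$ too.
As $\Aut(w)\simeq\Aut(x)$, we see that $\zeta$ is isomorphic to $\delta=(w,w,\mathrm{id})$.

So all $k$-points of $\cP$ over $(q,q)$ have $\delta$ in the closure of their orbit.
Apply Lemma~\ref{lem:fundamental} to the first projection $\cP\to\cW$ at $\delta$.
It shows that this projection is fully faithful on the groupoid $\cW_q(k)\times_{\cX(k)}\cW_q(k)$.
The diagonal is a section of it, so the diagonal is an equivalence.
This is the assertion.
\end{proof}

\subsection{Charts as closed substacks}\label{sec:embedding}

\begin{prop}\label{prop:embedding}
Let $(p\colon\cW\to\cX,w)$ be a centered chart, with $w$ defined over any extension.
After replacing $Q$ by an affinoid neighborhood of $q$, the morphism $\cW\to Q\times\cX$ is a closed immersion.
\end{prop}
\begin{proof}
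Put $B=\cO(Q\times U)$.
By Proposition~\ref{prop:basic}(iii), the morphism $\cW\times_\cX U\to Q\times U$ is the analytification of a morphism of finite type
\[f\colon[\Spec C/G]\longrightarrow\Spec B.\]
Let $\Sigma\subset Q\times U$ be the complement of the largest Zariski open subset over which $f$ is a closed immersion.
The image of $\Sigma$ in $Q$ is compact.
So it suffices to show that no point of $\Sigma$ lies over $q$.

Fix a point of $Q\times U$ over $q$.
After an extension of the ground field, we can assume that $w$ is a $k$-point and that our point is a $k$-point $(q,u)$.
By faithfully flat descent and finite presentation, it suffices to show that $f$ is a closed immersion over the completed local ring $\widehat B$ at $(q,u)$.

Put $D=C^G$.
We claim that $D$ is finite over $B$ near $(q,u)$.
Consider the closure of $\Spec D$ in a projective space over $B$.
If the claim fails, the boundary meets the fiber over $(q,u)$.
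So there is a meromorphic arc in $\Spec D$, lying over an arc centered at $(q,u)$, along which some element of $D$ has a pole.
After extracting a root of $t$, it lifts to $\Spec C$.
By Lemma~\ref{lem:extension} with $\cY=U$, invariant functions are bounded along this lift.
This contradiction proves the claim.

The fiber of $f$ over $(q,u)$ is a closed substack of $\cW\times_\cX\Sp k$, which is quasi-\'etale over $\Sp k$.
By Lemma~\ref{lem:fiber}, this fiber has at most one $k$-point, and the point has no automorphisms.
So the fiber is empty or equal to $\Spec k$.
Since invariants commute with base change, the fiber of $D$ is $0$ or $k$.
By Nakayama's lemma, $D\otimes_B\widehat B$ is a quotient of $\widehat B$.

If this quotient is zero, we are done.
Otherwise it is the completion of $D$ at a maximal ideal $\mathfrak m$.
The base change of $[\Spec C/G]$ to $D/\mathfrak m^n$ is a thickening of $\Spec k$.
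So it is an affine scheme, namely $\Spec D/\mathfrak m^n$.
By Lemma~\ref{lem:fundamental}, the base change of $[\Spec C/G]$ to $\widehat B$ is $\Spec(D\otimes_B\widehat B)$, completing the proof.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thm:existence}
Let $\cX$ be a stack with affine diagonal, weakly proper over an affinoid $S$.
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\cX$ is $\sfS$-complete;
\item $\cX$ has a good moduli space which is proper over $S$;
\item $\cX$ has a separated good moduli space.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i).
Let $U$ be an atlas as in the definition of weak properness.
Every point of $\cX$, over any extension, lifts to $\Int(U/S)$.
By Lemma~\ref{lem:reductive} and Theorem~\ref{thm:slice}, every closed point is the center of a chart $\cW\to\cX$, and it lifts to $\Int(Y/S)$ for an atlas $Y$ of $\cW$.
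By Proposition~\ref{prop:embedding}, we can assume that $\cW\to Q\times\cX$ is a closed immersion.

Let $x$ be any point of $\cX$, and take the chart attached to a closed specialization of $x$.
Since $Y\to\cX$ is quasi-smooth, the orbit of $x$ in $Y$ accumulates at the lift of the center.
So $x$ lifts to the open set $\Int(Y/S)$.
The space $Y\times_\cX U$ is closed in an affine space over $Y\times_SU$.
Hence $\Int(Y/S)\times_\cX U\to U$ is quasi-smooth and without boundary, and so it is open.
Since $U$ is compact, finitely many of the spaces $\Int(Y/S)$ form a covering of $\cX$.

From now on, let $\cW$ and $Q$ be the disjoint unions of these finitely many charts and of their quotients.
The morphism $\cW\to S$ factors through $Q$, by Proposition~\ref{prop:basic}(i).
Put $Q^\circ=\Int(Q/S)$ and $\cW^\circ=\cW\times_QQ^\circ$.
Each $\Int(Y/S)$ maps to $Q^\circ$, so $\cW^\circ\to\cX$ is a covering.

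The stack $\cP=\cW\times_\cX\cW$ is closed in $Q\times\cW$.
So it is a disjoint union of basic stacks, and its quotient is a closed subspace $Q_1\subset Q\times_SQ$.
The second projection $\cP\to\cW$ is quasi-\'etale.
Since $\cP$ is closed in $Q\times\cW$, this projection sends closed $k$-points to closed points and preserves their stabilizers.
We apply Lemma~\ref{lem:fundamental} at all these points.
It shows that the second projection $Q_1\to Q$ is quasi-\'etale, and that the closed immersion $\cP\to Q_1\times_Q\cW$ is an isomorphism.
By symmetry, the same holds for the first projection.

It follows that $\cP\times_\cW\cP$ has quotient $Q_1\times_QQ_1$.
Therefore the groupoid structure of $\cP$ makes $Q_1$ an equivalence relation on $Q$.
Its restriction $Q_1^\circ$ to $Q^\circ$ is closed in $Q^\circ\times_SQ^\circ$.
So its projections are without boundary, and hence \'etale.

By \cite[Theorem 1.2.2]{CT}, the quotient of a good strictly analytic space by an \'etale equivalence relation whose graph is a closed subspace exists, and it is a separated, good, strictly analytic space.
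Put $X=Q^\circ/Q_1^\circ$.
The groupoid $\cW^\circ\times_\cX\cW^\circ\rightrightarrows\cW^\circ$ is cartesian over $Q_1^\circ\rightrightarrows Q^\circ$.
So we obtain $\pi\colon\cX\to X$ with $\cX\times_XQ^\circ\simeq\cW^\circ$.
Thus $\pi$ is a good moduli space.
The space $X$ is compact, being the image of $U$.
It has no boundary over $S$, because $Q^\circ$ has none.
So $X$ is proper over $S$.
This proves (ii), which implies (iii).

Now assume (iii).
This condition is preserved by extensions of the ground field.
Let $\xi,\eta$ be arcs in $\cX$ with a meromorphic isomorphism $\varphi$.
Since the good moduli space $X$ is separated, they have the same image in $X$.
Lift this image to a quasi-\'etale affinoid $Q\to X$ over which $\cX$ becomes a basic stack $\cW=[W\an/G]$.
Then $\xi$ and $\eta$ lift to arcs in $W\an$.
On the punctured disc, $\varphi$ is given by a map $g$ to $G$ with $\eta=g\xi$.

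Let us check that $g$ is meromorphic.
By Proposition~\ref{prop:basic}(iii), the affine structure of the diagonal gives $W\an\times_\cX W\an=(\Spec C)\an$.
Since $Q$ is closed in $Q\times_XQ$, this space contains $(G\times W)\an$ as a closed subspace.
The inclusion is equivariant under $G\times G$, so it is algebraic by Proposition~\ref{prop:basic}(i).
Hence it is a closed immersion of schemes, and $\varphi$ factors through it.
So $g\in G(k\{t\}[1/t])$.

By the Cartan decomposition over the discrete valuation ring $k\{t\}$, we can change the lifts so that $g=\lambda(t)$ for a cocharacter $\lambda$.
Consider the map $(a,b)\mapsto\lambda(a)\xi(ab)$.
A coordinate of weight $n$ on $W$ pulls back to $a^n\xi_n(ab)=b^{-n}\eta_n(ab)$, where $\xi_n$ and $\eta_n$ are its values on $\xi$ and $\eta$.
This function is regular for either sign of $n$.
So we obtain the required morphism $\ST_\Delta\to\cW\to\cX$, proving (i).
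\end{proof}

\begin{thm}\label{thm:finiteness}
Let $\cX$ be an $\sfS$-complete stack with affine diagonal, weakly proper over an affinoid $S$.
For every coherent sheaf $\cF$ on $\cX$, the $\cO(S)$-module $H^i(\cX,\cF)$ is finitely generated.
It vanishes for $i$ larger than a bound depending only on $\cX$.
\end{thm}
\begin{proof}
Let $\pi\colon\cX\to X$ be the good moduli space of Theorem~\ref{thm:existence}.
By Proposition~\ref{prop:basic} and descent, $\pi_*\cF$ is coherent and $R^i\pi_*\cF=0$ for $i>0$.
So $H^i(\cX,\cF)\simeq H^i(X,\pi_*\cF)$.
This module is finitely generated by Kiehl's theorem \cite{KiehlFin}, since $X$ is proper over $S$.
It vanishes as soon as $i$ is at least the number of members of a finite affinoid covering of $X$.
\end{proof}

\section{Appendices}

\subsection{Tubes around closed subspaces}

We record two standard facts.
Let $Y$ be affinoid and $y_1,\dots,y_n\in\cO(Y)$.
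Let $Y_0$ be the closed subspace defined by the $y_i$, and put $Y(r)=\{\max_i\abs{y_i}\le r\}$.

\begin{lem}\label{lem:tube}
\begin{enumerate}[(i)]
\item If a morphism from $Y$ to a separated space maps $Y_0$ into an affinoid domain, then it maps $Y(r)$ into this domain for small $r$.
\item Let $f\colon Y'\to Y$ be a morphism of affinoids.
If $f$ is a closed immersion over $Y_0$, then it is one over $Y(r)$ for small $r$.
If $f$ is an isomorphism over all infinitesimal neighborhoods of $Y_0$, then it is one over $Y(r)$ for small $r$.
\end{enumerate}
\end{lem}

The last hypothesis holds if $f$ is an isomorphism over $Y_0$ and the $y_i$ come from a base of $Y$ over which $Y'$ is flat.

\begin{proof}
(i) In the adic space of $Y$, the preimage of the domain is a quasi-compact open subset containing $Y_0$.
Its complement is quasi-compact, and the $y_i$ have no common zero on it.
So $\max_i\abs{y_i}$ is bounded below there.

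(ii) By the open mapping theorem, there is $C$ such that every $a'\in\cO(Y')$ can be written as $f^*a+\sum y_ia'_i$, with $a$ and the $a'_i$ of norm at most $C\norm{a'}$.
Let $c\in k^\times$ with $r=\abs c<1/C$.
Iterating, we obtain a preimage of $a'$ in $\cO(Y(r))$ of norm at most $C\norm{a'}$.
Every function on $f\inv(Y(r))$ is a series $\sum a'_\alpha(y/c)^\alpha$ with $a'_\alpha\to0$ in $\cO(Y')$.
So it has a preimage as well.

In the second case, the kernel of $f^*$ on $\cO(Y(r))$ lies in all powers of the ideal $(y_1,\dots,y_n)$.
By Krull's theorem, it is killed by a function equal to $1$ on $Y_0$.
This function is invertible on a smaller tube.
\end{proof}

\subsection{A convergence lemma}

Let $\Delta$ be a closed disc with coordinate $t$.
Let $M$ and $N$ be finite modules without $t$-torsion over two affinoid $\cO(\Delta)$-algebras.
Consider a map
\[\Phi\colon M\longrightarrow N,\qquad\Phi(\mu)=\sum_{n=0}^d\Phi_n(\mu,\dots,\mu),\]
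where $\Phi_n$ is bounded and $n$-linear over $\cO(\Delta)$, and $\Phi_0\in tN$.
Let $\ell\colon M/tM\to N/tN$ be the reduction of $\Phi_1$.

\begin{lem}\label{lem:convergence}
Assume that:
\begin{enumerate}[(i)]
\item $\ell$ has closed image;
\item for all $j\ge1$ and $\mu\in tM$ with $\Phi(\mu)\in t^jN$, there is $\delta\in M$ with $\Phi(\mu+t^j\delta)\in t^{j+1}N$.
\end{enumerate}
Then over a smaller disc there is $\mu\in tM$ with $\Phi(\mu)=0$.
\end{lem}
\begin{proof}
The Banach space $N/tN$ is of countable type.
So the projection from $N$ has a bounded $k$-linear section $\sigma$ \cite[\S2.7]{BGR}.
Each $e\in N$ has a unique formal expansion $\sum_it^i\sigma(e_{[i]})$ with $e_{[i]}\in N/tN$.
Division by $t$ is bounded on $tN$.
So we can choose $C\ge1$ with the following properties: $\norm{e_{[i]}}\le C^{i+1}\norm e$; each $\Phi_n$ has norm at most $C$; and every element $e$ of the image of $\ell$ has a preimage in $M$ of norm at most $C\norm e$.
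Put $A=C^4$.

We construct $\mu_j\in M$ for $j\ge1$ such that
\[\norm{\mu_j}\le A^{2j-1},\qquad\Phi(t\mu_1+\dots+t^j\mu_j)\in t^{j+1}N.\]
Assume that $\mu_1,\dots,\mu_{j-1}$ are given.
Let $e$ be the $j$-th coefficient of $\Phi(t\mu_1+\dots+t^{j-1}\mu_{j-1})$.
By (ii), it lies in the image of $\ell$.
It is a sum of terms
\[\Phi_n(\mu_{j_1},\dots,\mu_{j_n})_{[i]},\qquad i+j_1+\dots+j_n=j,\quad1\le j_a<j.\]
Such a term has norm at most $C^{i+2}A^{2j-2i-n}$.
Moreover, $i\ge1$ or $n\ge2$.
By the ultrametric inequality, $\norm e\le C^3A^{2j-2}$.
So there is $\mu_j$ with $\ell(\mu_j)=-e$ and $\norm{\mu_j}\le A^{2j-1}$.

The series $\mu=\sum t^j\mu_j$ converges over any disc of radius less than $A^{-2}$.
There $\Phi(\mu)$ is divisible by all powers of $t$.
By Krull's theorem, it vanishes over a smaller disc.
\end{proof}

\end{document}
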